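\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\A{\mathbf A}\def\B{\mathbf B}\def\D{\mathbf D}\def\F{\mathbf F}
\def\I{\mathbf I}\def\K{\mathbf K}\def\M{\mathbf M}\def\N{\mathbf N}
\def\Q{\mathbf Q}\def\Rm{\mathbf R}\def\W{\mathbf W}\def\X{\mathbf X}
\def\Y{\mathbf Y}\def\Z{\mathbf Z}\def\Om{\mathbf\Omega}
\def\e{\mathbf e}\def\g{\mathbf g}\def\uu{\mathbf u}\def\x{\mathbf x}
\def\y{\mathbf y}\def\z{\mathbf z}
\def\R{\mathbb R}\def\E{\mathbb E}\def\one{\mathbf 1}
\def\Ot{\tilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Nystr\"om Approximation and Kernel Ridge Regression\\
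in Near-Optimal Time via Random Block Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times n$ positive semidefinite matrix of effective dimension $k$ has a
good Nystr\"om approximation made of $\Ot(nk)$ of its entries, but known
algorithms take $\Ot(nk^{\omega-1})$ time to decide which entries to use. The
Block-Nystr\"om method of Garg and Derezi\'nski lowers this cost when a coarse
approximation is acceptable. We construct a regularized spectral approximation,
with any prescribed approximation factor, in time $\Ot(nk+k^\omega)$. Its rank is
the smallest possible up to an arbitrarily small shift of the spectral threshold,
and its regularized inverse can be applied in time $\Ot(nk)$. The term $nk$ is
necessary, and lowering the term $k^\omega$ would give faster solvers for dense
linear systems. A multilevel variant matches or improves each bound of the
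Block-Nystr\"om theorem on every input, and needs only $\Ot(nk)$ time when the
eigenvalues decay polynomially with exponent between $1$ and $4$. As a
consequence, kernel ridge regression in the unattainable setting reaches its full
learning rate in time nearly linear in the size of the Nystr\"om factor. The main
tool is an estimator that recovers all ridge leverage scores from random diagonal
blocks of the Nystr\"om residual.
\end{abstract}

\section{Introduction}

Kernel matrices and Hessians are often too large to write down, although any
single entry is cheap to evaluate. The Nystr\"om method \citep{williams2000}
replaces such a positive semidefinite (psd) matrix $\A\in\R^{n\times n}$ by a
matrix $\hat\A$ built from a few of its columns, called landmarks. In
preconditioning and in regression, the useful measure of quality is the
following. For $\lambda>0$ and $\alpha>1$, call $\hat\A$ a
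\emph{$\lambda$-regularized $\alpha$-approximation} of $\A$ if
\begin{equation}\label{eq:approx}
\alpha^{-1}(\A+\lambda\I)\preceq\hat\A+\lambda\I\preceq\A+\lambda\I .
\end{equation}
Three quantities describe the spectrum of $\A$ at a level $\mu>0$:
\[
d_\mu=\tr\big(\A(\A+\mu\I)^{-1}\big),\qquad k_\mu=1+d_\mu,\qquad
r_\mu=\#\{i:\lambda_i(\A)>\mu\}\le 2d_\mu .
\]
The first is the effective dimension. The level that matters for
\eqref{eq:approx} is $\mu=(\alpha-1)\lambda$, and we abbreviate $k=k_\mu$.

It suffices to sample $\Ot(k)$ landmarks according to the ridge leverage scores,
which are the diagonal entries of $\A(\A+\mu\I)^{-1}$ \citep{alaoui2015}. The
expensive part is estimating the scores. The algorithm of \citet{musco2017} reads
only $\Ot(nk)$ entries, but it multiplies $n\times\Ot(k)$ matrices by
$\Ot(k)\times\Ot(k)$ matrices. This takes time $\Ot(nk^2)$, or
$\Ot(nk^{\omega-1})$ with matrix multiplication exponent $\omega$.

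The Block-Nystr\"om method \citep{garg2025} estimates the scores at the coarser
level $\alpha^2\lambda$ and compensates by averaging $\Ot(\alpha)$ Nystr\"om
matrices. Put $m_0=\alpha k_{\alpha^2\lambda}$.\footnote{Their statement has
$d_{\alpha^2\lambda}$ in place of $k_{\alpha^2\lambda}$. Adding one reflects that
each block contains at least one landmark.} Theorem~1 of that paper gives an
$O(\alpha)$-approximation of rank $\Ot(m_0)$ in time
$\Ot(nm_0+(nm_0^2+m_0^3)/\alpha^2)$, and applies its regularized inverse in time
$\Ot(nm_0\alpha^{o(1)})$. The cost is still quadratic in an effective dimension,
and nothing is gained when $\alpha$ is constant. We therefore ask:
\begin{quote}
\textit{Can a regularized approximation be built in about the time it takes to
read its landmark columns and invert one $k\times k$ matrix?}
\end{quote}
The answer is yes, for every psd matrix and every approximation factor.
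Throughout, arithmetic is exact, an entry of $\A$ costs unit time, and $\Ot$ hides
only powers of $\log(2n/\delta)$, where $\delta$ is the failure probability. The
algorithms need no information about the spectrum.

\begin{theorem}[Near-optimal approximation]\label{t:main}
Fix a constant $\eta\in(0,1/2]$. Given a psd matrix $\A\in\R^{n\times n}$,
$\lambda>0$ and $\alpha>1$, let $\mu=(\alpha-1)\lambda$ and $k=k_\mu$. With
probability $1-\delta$, in time
\[
\Ot(nk+k^\omega)
\]
we can build a data structure for a psd matrix $\hat\A=\A_{:,U}\N\A_{U,:}$ with
$|U|=\Ot(k)$ and $\rank\hat\A\le r_{(1-\eta)\mu}$, such that:
\begin{enumerate}
\item $\hat\A$ is a $\lambda$-regularized $\alpha$-approximation of $\A$;
\item a product of $\hat\A$ with a vector takes time $\Ot(nk)$;
\item for every $\epsilon\in(0,1)$ there is a matrix $\Q$ with
$0\preceq\Q-(\hat\A+\lambda\I)^{-1}\preceq\frac{\epsilon}{\lambda}\I$ whose
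product with a vector takes time $\Ot(nk\log(2/\epsilon))$.
\end{enumerate}
\end{theorem}

Section~\ref{s:lower} shows that little room is left. Every matrix satisfying
\eqref{eq:approx} has rank at least $r_\mu$. Finding such a matrix requires
$\Omega(nk)$ entries in the worst case, for every $\alpha$. Finally, for
$\alpha=2$ the data structure solves arbitrary $k\times k$ positive definite
systems, so the term $k^\omega$ is tied to the complexity of that problem.

For many spectra the term $k^\omega$ can nevertheless be avoided, because it is
enough to invert a matrix at a coarser level $t\mu$.

\begin{theorem}[Multilevel approximation]\label{t:multi}
Fix a constant $\theta\in(1/4,1]$. Given $\A,\lambda,\alpha,\mu$ as above and
$t\ge1$, let
\begin{equation}\label{eq:m}
m=\max_{1\le s\le t}s^\theta k_{s\mu}.
\end{equation}
With probability $1-\delta$, in time $\Ot(nm+m^2+k_{t\mu}^\omega)$ we can build a
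data structure for a psd matrix $\hat\A=\A_{:,U}\N\A_{U,:}$ with $|U|=\Ot(m)$. It
satisfies items 1--3 of Theorem~\ref{t:main} with $nk$ replaced by $nm+m^2$.
\end{theorem}

For example, suppose that $\lambda_i(\A)=\Theta(i^{-1/\gamma})$ with
$\gamma\in(1/4,1)$, and that $n^{-1/\gamma}\le\mu\le1$. Then
$k_{s\mu}=\Theta((s\mu)^{-\gamma})$ for $1\le s\le1/\mu$. Taking $\theta=\gamma$
and $t=1/\mu$ gives total time $\Ot(nk)$, with no fast matrix multiplication.
Another choice of $t$ gives a direct comparison with Block-Nystr\"om, valid for
all spectra.

\begin{corollary}\label{c:block}
Let $\alpha\ge2$ and $m_0=\alpha k_{\alpha^2\lambda}$. With probability
$1-\delta$, a $\lambda$-regularized $\alpha$-approximation of rank $\Ot(m_0)$ can
be built in time $\Ot(nm_0+(m_0/\alpha)^\omega)$. It satisfies items 2 and 3 of
Theorem~\ref{t:main} with $nk$ replaced by $nm_0$.
\end{corollary}

Thus the term $nm_0^2/\alpha^2$ and the factor $\alpha^{o(1)}$ both disappear, and
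$m_0^3/\alpha^2$ falls to $(m_0/\alpha)^\omega$. Table~\ref{tab} collects the
bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & Factor & Rank & Construction & Inverse\\\hline
\citet{musco2017} & $\alpha$ & $\Ot(k)$ & $nk^{\omega-1}$ & $nk$\\
\citet{garg2025} & $O(\alpha)$ & $\Ot(m_0)$ &
 $nm_0+(nm_0^2+m_0^3)/\alpha^2$ & $nm_0\alpha^{o(1)}$\\\hline
Theorem~\ref{t:main} & $\alpha$ & $\le r_{(1-\eta)\mu}$ & $nk+k^\omega$ & $nk$\\
Corollary~\ref{c:block} & $\alpha$ & $\Ot(m_0)$ & $nm_0+(m_0/\alpha)^\omega$ & $nm_0$
\end{tabular}
\caption{Running times up to logarithmic factors. For $\alpha\ge2$ we always have
$k\le2m_0$.}\label{tab}
\end{table}

\paragraph{Construction}
We estimate the ridge leverage scores, sample landmarks, and use them to form a
psd matrix $\tilde\A$ with $0\preceq\A-\tilde\A\preceq\mu\I$. The output is
$\hat\A=\tilde\A/\alpha$. This scaling preserves \eqref{eq:approx}, and it turns
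inversion with regularizer $\lambda$ into inversion of $\tilde\A$ with the larger
regularizer $\alpha\lambda$.

\paragraph{Key technical insights}
Two observations drive the analysis.
\begin{enumerate}
\item \textit{Probing the residual on random blocks.} Given good landmarks $S$,
the scores are close to the diagonal entries of a residual
$\Rm=\mu^{-1}(\A-\A_{:,S}\N\A_{S,:})$. The usual Johnson--Lindenstrauss shortcut
\citep{spielman2011} would need a square root of $\Rm$, which is not available.
Sketching only the subtracted term fails because of cancellation. We instead
split the indices into $q\approx n/k$ random blocks and multiply each diagonal
block of $\Rm$ by a sign vector. Together these products cost $\Ot(nk)$. Since
$\Rm$ is psd and $\|\Rm\|=O(1)$, the resulting estimate of $\Rm_{ii}$ has variance
$O(\Rm_{ii}/q)$. The error is therefore a fraction of $\Rm_{ii}$ plus $O(k/n)$,
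and this additive part increases the sum of the scores by only $O(k)$.
\item \textit{Preconditioning without leaving the landmarks.} In feature space,
all the operators we need are a multiple of the identity plus a term supported on
the landmarks. Such operators are closed under sums and products. A recursive
Chebyshev preconditioner can thus be evaluated using only kernel entries between
landmarks. Each level needs only constant accuracy, and its cost is quadratic in
its own number of landmarks, whatever the value of $n$.
\end{enumerate}

\subsection{Application: Preconditioning quadratic minimization}

Theorem~\ref{t:main} with $\alpha=2$ yields a preconditioner of constant quality
whose construction uses no products with $\A$.

\begin{corollary}\label{c:quad}
Let $\x^*$ minimize $\frac12\x^\top(\A+\lambda\I)\x-\mathbf b^\top\x$, and let
$k=k_\lambda$. With probability $1-\delta$ we can find $\hat\x$ with
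$\|\hat\x-\x^*\|_{\A+\lambda\I}\le\epsilon\|\x^*\|_{\A+\lambda\I}$ using
$O(\log(2/\epsilon))$ products with $\A$ and
$\Ot\big(k^\omega+nk\log(2+\tr\A/\lambda)\log(2/\epsilon)\big)$ further time.
\end{corollary}

The gain appears when products with $\A$ are cheap. For dense matrices with $k$
outlying eigenvalues, the $\Ot(n^{2.044})$ bound of \citet{garg2025} has already
been superseded by the $\Ot(n^2+k^\omega)$ bound of \citet{ds2025}, and we claim
no improvement there.

\subsection{Application: Least squares regression over Hilbert spaces}

Consider kernel ridge regression (KRR) with smoothness $\zeta<1/2$ and capacity
$\gamma\in(0,1]$, as defined in Section~\ref{s:krr}. This is the unattainable
setting. With $\chi=\max\{1,2\zeta+\gamma\}$, exact KRR converges at the rate
$n^{-\zeta/\chi}$ \citep{lin2020}. The cost reported by \citet{garg2025} for
keeping this rate is $\Ot(n^{(1+2\gamma)/\chi})$, and Block-Nystr\"om is faster
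only at the price of a slower rate.

\begin{corollary}[Informal; see Theorem~\ref{t:krr}]
The rate $\Ot(n^{-\zeta/\chi})$ can be attained in time $\Ot(n^{1+\gamma/\chi})$,
using only classical matrix multiplication.
\end{corollary}

This saves a factor $n^{\min\{\gamma,1-2\zeta\}/\chi}$. As $\gamma\to1$ and
$\zeta\to0$, the exponent of the running time tends to $2$ instead of $3$.

\subsection{Background and further related work}

The closest work on estimating scores is that of \citet{musco2017}. We keep their
outer recursion, which comes from the repeated halving of \citet{cohen2015}, and
replace the step that evaluates the scores. Lemma~\ref{l:half} is a regularized
form of the reweighting argument of \citet{cohen2015}. Lowering the regularizer
geometrically is an idea used by \citet{kapralov2017} and in BLESS
\citep{rudi2018}. BLESS saves time when the trace is small, but its cost remains
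quadratic in $k$.

Other methods with entry access include randomly pivoted Cholesky
\citep{chen2025,epperly2026} and the low-rank approximation algorithms of
\citet{mw2017}, \citet{bakshi2020} and \citet{bhattacharjee2026}. They target
trace or Frobenius error, and their running times also contain a term of order
$nk^2$ or $nk^{\omega-1}$, with $k$ the rank. To our knowledge, the bound
$\Ot(nk+k^\omega)$ was not known for general psd matrices.

Our estimator combines the stochastic diagonal estimator of \citet{bekas2007}
with probing over a partition \citep{tang2012,frommer2023}. For a random partition
it is the CountSketch point query of \citet{charikar2002}, applied to each row.
What we add is that it reads few entries of $\A$, and that its error on the
Nystr\"om residual is exactly of the size that leverage score sampling tolerates.

Recursive preconditioning is a standard tool for Laplacian systems
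\citep{spielman2014}. It was brought to dense systems by \citet{ds2025} and to
Block-Nystr\"om by \citet{garg2025}. Theorem~\ref{t:chain} follows this approach,
and the threshold $1/4$ already occurs in the positive definite solver of
\citet{ds2025}, which reads the entire matrix. Preconditioning the inner system of
a Nystr\"om approximation by a smaller sample or sketch is due to
\citet{rudi2017} and \citet{dmy2025}. Our query lower bound adapts the kind of
clustering instance used for KRR by \citet{fernandez2019}.

\section{Preliminaries}

We allow exact arithmetic, comparisons, square roots, and uniform and Gaussian
random numbers. We let $\omega\in(2,3]$ be any exponent for which $s\times s$
matrices can be multiplied in time $O(s^\omega)$. Positive definite matrices can
then be inverted in the same time. Put $L=\lceil C_0\log(2n/\delta)\rceil$. An
event holds \emph{w.h.p.}\ if it fails with probability at most $(\delta/2n)^C$,
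where $C$ can be made any constant by increasing $C_0$. Each proof takes a union
bound over polynomially many such events. We use without comment that $k_\mu$ is
nonincreasing in $\mu$, that $k_\mu\le n+1$, and that $k_\mu\le s\,k_{s\mu}$ for
$s\ge1$.

\paragraph{Feature space}
Let $\X=[\A^{1/2},\mathbf 0]\in\R^{n\times(n+1)}$, so that $\A=\X\X^\top$. Its
rows are $\x_i^\top$, and $\X_U$ consists of the rows in $U$. This matrix appears
only in the analysis. With $\M_\mu=\X^\top\X+\mu\I$, the ridge leverage scores are
\[
\ell_i(\mu)=\big[\A(\A+\mu\I)^{-1}\big]_{ii}=\x_i^\top\M_\mu^{-1}\x_i\le1,
\qquad \textstyle\sum_i\ell_i(\mu)=d_\mu .
\]
When $\mu$ is fixed and $w\in\R^n_{\ge0}$ is a vector of weights, we write
\[
\M(w)=\mu\I+\sum_iw_i\x_i\x_i^\top,\qquad
d(w)=\sum_iw_i\,\x_i^\top\M(w)^{-1}\x_i=\tr\big(\I-\mu\M(w)^{-1}\big).
\]
Both are nondecreasing in $w$. For a set $V$, the symbols $\M(V)$ and $d(V)$ refer
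to its indicator $\one_V$. The following standard fact is proved in
Appendix~\ref{a:aux}.

\begin{lemma}[Sampling]\label{l:sample}
Let $\varepsilon\in(0,1/2]$, and let $p_i\in[0,1]$ satisfy
$p_i\ge\min\{1,\frac{L}{4\varepsilon^2}w_i\x_i^\top\M(w)^{-1}\x_i\}$.
Independently for each $i$, set $\hat w_i=w_i/p_i$ with probability $p_i$, and
$\hat w_i=0$ otherwise. Then w.h.p.\ $\hat w$ has at most $2\sum_ip_i+L$ nonzero
entries and $(1-\varepsilon)\M(w)\preceq\M(\hat w)\preceq(1+\varepsilon)\M(w)$.
\end{lemma}

Unless stated otherwise, we apply it with $\varepsilon=1/2$.

\begin{definition}
A \emph{landmark operator} with support $U\subseteq[n]$ is a matrix
$\Z=\beta\I+\X_U^\top\N\X_U$. It is represented by $U$, by its \emph{scalar part}
$\beta$, and by a routine that multiplies its \emph{core} $\N$ with a vector. The
running time of this routine, taken to be at least one, is the \emph{cost} of $\Z$.
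\end{definition}

The last column of $\X$ is zero, so $\beta$ is the last diagonal entry of $\Z$. A
support can be enlarged by padding the core with zeros. Landmark operators can be
used without knowing $\X$, because
\begin{equation}\label{eq:kernelize}
\X\Z\X^\top=\beta\A+\A_{:,U}\N\A_{U,:}.
\end{equation}
If $w$ has support $S$, then $\M(w)$ is a landmark operator, and so is its inverse:
\begin{equation}\label{eq:woodbury}
\M(w)^{-1}=\mu^{-1}\Big(\I-\X_S^\top\big(\A_{S,S}+\mu\diag(w_S)^{-1}\big)^{-1}\X_S\Big).
\end{equation}
This core can be written down in time $O(|S|^\omega)$.

\begin{lemma}[Closure]\label{l:closure}
Let $\Z_1,\Z_2$ be landmark operators with support $U$ and costs $T_1,T_2$. Then
$\Z_1\Z_2$ and any linear combination of $\Z_1,\Z_2$ are landmark operators with
support $U$ and cost $T_1+T_2+O(1+|U|^2)$. Their scalar parts are the
corresponding product and linear combination of $\beta_1,\beta_2$.
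\end{lemma}
\begin{proof}
The claim for linear combinations is immediate. The core of $\Z_1\Z_2$ maps $\y$
to $\N_1(\beta_2\y+\A_{U,U}\uu)+\beta_1\uu$, where $\uu=\N_2\y$. Each core is
called once.
\end{proof}

\section{Analysis of Random Block Probing}

We first analyze the diagonal estimator and use it to compute ridge leverage
scores. We then build the recursive preconditioner, turn it into an approximation
of $\A$, and prove Theorems~\ref{t:main} and~\ref{t:multi}.

\subsection{Estimating the residual diagonal}

Let $\Rm$ be a psd matrix indexed by $V\subseteq[n]$. The procedure
$\mathrm{Probe}(\Rm,\rho,q)$ repeats the following experiment $L$ times. It draws
independent uniform labels $h(i)\in[q]$ and signs $g_i\in\{\pm1\}$, and computes
\[
\xi_i=g_i\sum_{j:\,h(j)=h(i)}\Rm_{ij}\,g_j\qquad(i\in V).
\]
It returns $\tilde R_i=2\bar\xi_i+8\rho/q$, where $\bar\xi_i$ is a median of the
$L$ values of $\xi_i$. The next lemma allows a set $E$ of exceptional indices on
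which $\Rm$ may be arbitrarily large. The procedure does not need to know $E$.

\begin{lemma}[Probing]\label{l:probe}
Let $E\subseteq V$ and $G=V\setminus E$. If $\|\Rm_{G,G}\|\le\rho$ and $q\ge8|E|$,
then w.h.p.
\[
\Rm_{ii}\le\tilde R_i\le3\Rm_{ii}+16\rho/q\qquad\text{for all }i\in V.
\]
If $\Rm=\X_V\Z\X_V^\top$ for a landmark operator $\Z$ with support $U$, then
w.h.p.\ the procedure takes time $\Ot(n+n|U|+n^2/q)$, plus at most $Lq$ products
with the core of $\Z$. These products can be performed as one batch.
\end{lemma}
\begin{proof}
Write $\Rm_{ij}=\uu_i^\top\uu_j$. The matrix $\sum_{j\in G}\uu_j\uu_j^\top$ has
the same norm as $\Rm_{G,G}$. Hence, for every $i\in V$, exceptional or not,
\[
\sum_{j\in G}\Rm_{ij}^2=\uu_i^\top\Big(\sum_{j\in G}\uu_j\uu_j^\top\Big)\uu_i
\le\rho\,\Rm_{ii}.
\]
Consider one experiment, and let $\Delta_i$ be the contribution to $\xi_i$ of the
indices $j\in G\setminus\{i\}$. Independence of the signs gives
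$\E\Delta_i^2\le\rho\Rm_{ii}/q$. So $\Delta_i^2\le8\rho\Rm_{ii}/q$ with
probability at least $7/8$. With probability at least $7/8$, no index of
$E\setminus\{i\}$ has the label $h(i)$. When both events occur,
\[
|\xi_i-\Rm_{ii}|\le\sqrt{8\rho\Rm_{ii}/q}\le\tfrac12\Rm_{ii}+4\rho/q .
\]
This has probability at least $3/4$, so by a Chernoff bound it holds w.h.p.\ for
$\bar\xi_i$. Rearranging proves the first claim.

For a block $\Gamma=h^{-1}(a)$, the values $\xi_i$ with $i\in\Gamma$ are, up to
signs, the entries of
\[
\Rm_{\Gamma,\Gamma}\,\g_\Gamma
=\beta\A_{\Gamma,\Gamma}\,\g_\Gamma+\A_{\Gamma,U}\,\N\,(\A_{U,\Gamma}\,\g_\Gamma),
\]
by \eqref{eq:kernelize}. This takes $O(|\Gamma|^2+|\Gamma||U|)$ time and one
product with $\N$. W.h.p.\ every nonempty block has at most $2n/q+L+1$ elements.
Summing over blocks and experiments gives the second claim.
\end{proof}

\subsection{Ridge leverage scores via recursive halving}

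Fix $\mu>0$. Landmarks for a random half of the indices need not give a residual
of bounded norm on all of them. The next lemma shows that few indices are to
blame, and that their number can be bounded from the half alone.

\begin{lemma}\label{l:half}
Let $V\subseteq[n]$, and let $H$ contain each element of $V$ independently with
probability $1/2$. There are weights $0\le w\le\one_V$, depending only on $V$,
such that $E=\{i\in V:w_i<1\}$ has size at most $2Ld_\mu$, and w.h.p.
\[
\M(w)\preceq4\M(H)\qquad\text{and}\qquad|E|\le8L\big(1+d(H)\big).
\]
\end{lemma}
\begin{proof}
Let $w$ vanish outside $V$ and maximize
$\frac1{2L}\sum_{i\in V}\log w_i-\log\det\M(w)$ over $(0,1]^V$. The maximum is
attained, because $\det\M(w)\ge\mu^{n+1}$ and so the objective tends to $-\infty$
when a coordinate tends to zero. Put $u_i=w_i\x_i^\top\M(w)^{-1}\x_i$. The $i$th
partial derivative is $(\frac1{2L}-u_i)/w_i$. Therefore $u_i\le\frac1{2L}$ on $V$,
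with equality on $E$. In particular, $|E|\le2Ld(w)\le2Ld_\mu$.

Let $w'$ be the restriction of $w$ to $H$. Lemma~\ref{l:sample} applies with
$p_i=1/2$ and gives $\frac12\M(w)\preceq\M(2w')\preceq2\M(H)$. Moreover, since
$\M(w')\preceq\M(w)$,
\[
d(H)\ge d(w')\ge\sum_{i\in H}u_i\ge\frac{|E\cap H|}{2L}.
\]
If $|E|>L$, then w.h.p.\ $|E\cap H|\ge|E|/4$, and so $|E|\le8Ld(H)$. If $|E|\le L$,
the last claim is trivial.
\end{proof}

\begin{theorem}[Ridge leverage scores]\label{t:scores}
Let $k=k_\mu$. W.h.p., in time $\Ot(nk+k^\omega)$ we can compute numbers $\tau_i$
with
\[
\ell_i(\mu)\le\tau_i\le9\,\ell_i(\mu)+O(k/n)\qquad\text{for all }i\in[n].
\]
In particular, $\sum_i\tau_i=O(k)$.
\end{theorem}
\begin{proof}
Let $V_0=[n]$, and let $V_{j+1}$ be a random half of $V_j$. W.h.p.\
$V_L=\emptyset$ and Lemma~\ref{l:half} holds for each pair $(V_j,V_{j+1})$.
Condition on such a sequence. All further random choices are independent of it.
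For $j=L,\dots,0$ we compute numbers $\tau_i^{(j)}$, $i\in V_j$, such that
\begin{equation}\label{eq:inv}
\tau_i^{(j)}\ge\x_i^\top\M(V_j)^{-1}\x_i,\qquad
\sigma_j:=1+\sum_{i\in V_j}\tau^{(j)}_i\le(4L+72)k .
\end{equation}
For $j=L$ there is nothing to compute.

\emph{One step.} Put $V=V_j$, $H=V_{j+1}$ and $\sigma=\sigma_{j+1}\ge1+d(H)$.
Apply Lemma~\ref{l:sample} to $\one_H$, with $p_i=\min\{1,L\tau_i^{(j+1)}\}$ for
$i\in H$. We obtain $\hat w$ with support $S$ of size at most $3L\sigma$. Take $w$
and $E$ from Lemma~\ref{l:half}. Then
\[
\tfrac18\M(w)\preceq\tfrac12\M(H)\preceq\M(\hat w)\preceq\tfrac32\M(H)
\preceq\tfrac32\M(V).
\]
Let $\Rm=\X_V\M(\hat w)^{-1}\X_V^\top$ and $G=V\setminus E$. Since $w=1$ on $G$,
these inequalities give
\[
\Rm_{ii}\ge\tfrac23\,\x_i^\top\M(V)^{-1}\x_i,\qquad
\|\Rm_{G,G}\|\le8,\qquad \tr\Rm_{G,G}\le8d(w)\le8d_\mu .
\]
Run $\mathrm{Probe}(\Rm,8,q)$ with $q=\lceil384n/\sigma+64L\sigma\rceil\ge8|E|$,
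and set $\tau_i^{(j)}=\min\{1,\frac32\tilde R_i\}$. The first part of
\eqref{eq:inv} follows from Lemma~\ref{l:probe}, as its right-hand side is at most
one. For the second part, bound $\tau_i^{(j)}$ by one on $E$ and by
Lemma~\ref{l:probe} on $G$:
\[
\sigma_j\le1+|E|+36d_\mu+192n/q\le(2L+36)k+\sigma/2\le(4L+72)k .
\]

\emph{Time per step.} Forming the core in \eqref{eq:woodbury} takes
$\Ot(\sigma^\omega)$ time. Probing takes $\Ot(n\sigma)$ time, plus
$\Ot(n/\sigma+\sigma)$ products with this core. We perform $\Ot(n/\sigma)$ of them
one at a time, each in time $\Ot(\sigma^2)$. The remaining $\Ot(\sigma)$ form a
single matrix product, which takes time $\Ot(\sigma^\omega)$. Since
$\sigma=\Ot(k)$, the step takes time $\Ot(nk+k^\omega)$.

\emph{Final pass.} Sample $\hat w$ from $\one_{[n]}$ using $\tau^{(0)}$, and let
$\Rm=\X\M(\hat w)^{-1}\X^\top$. Now $\|\Rm\|\le2$ and
$\frac23\ell_i\le\Rm_{ii}\le2\ell_i$. Run $\mathrm{Probe}(\Rm,2,q)$ with
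$q=\lceil Ln/\sigma_0\rceil$, and output $\tau_i=\frac32\tilde R_i$.
Lemma~\ref{l:probe} with $E=\emptyset$ gives $\ell_i\le\tau_i\le9\ell_i+48/q$, and
$1/q=O(k/n)$ by \eqref{eq:inv}. The time is bounded as before.
\end{proof}

Overestimates with sum $O(k)$ are all that ridge leverage score sampling requires.
Theorem~\ref{t:scores} can therefore also be used to select the landmarks of the
classical Nystr\"om method.

\subsection{Recursive preconditioning on the landmarks}

Call a symmetric landmark operator $\Z$ a \emph{$\mu$-resolvent} if
\[
\tfrac14\M_\mu^{-1}\preceq\Z\preceq\M_\mu^{-1}.
\]

\begin{theorem}[Recursive resolvent]\label{t:chain}
Fix $\theta\in(1/4,1]$. Given $\mu>0$ and $t\ge1$, define $m$ by \eqref{eq:m}.
W.h.p., in time $\Ot(nm+m^2+k_{t\mu}^\omega)$ we can construct a $\mu$-resolvent
with support size $\Ot(m)$ and cost $\Ot(m^2)$.
\end{theorem}

The full proof is in Appendix~\ref{a:chain}, and we outline it here. We start at a
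level close to $t\mu$ and repeatedly divide the regularizer by a large constant
$c$. At each new level we sample using the previous scores, and precondition the
new sample by the previous resolvent. We then refresh the scores by probing, which
needs only products with the core. Each level calls the next coarser one
$O(\sqrt c)$ times, while our bound on the squared number of landmarks shrinks by
the factor $c^{2\theta}$. For $\theta>1/4$ the costs form a convergent geometric
series.

\subsection{Low-rank filters and fast inversion}

A \emph{$\mu$-filter} is a landmark operator $\F$ with scalar part zero such that
\[
0\preceq\F\preceq\I\qquad\text{and}\qquad\|\X(\I-\F^2)\X^\top\|\le\mu .
\]
We have two constructions. The first achieves the rank bound of
Theorem~\ref{t:main}. It applies subspace iteration to the sampled landmarks, and
is proved in Appendix~\ref{a:rank}.

\begin{lemma}\label{l:rank}
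Fix $\eta\in(0,1/2]$ and let $k=k_\mu$. W.h.p., in time $\Ot(nk+k^\omega)$ we can
construct a $\mu$-filter with support size $\Ot(k)$, cost $\Ot(k^2)$, and rank at
most $r_{(1-\eta)\mu}$.
\end{lemma}

The second is a fixed polynomial in a resolvent.

\begin{lemma}\label{l:poly}
A $(\mu/20)$-resolvent $\Z$ with support $U$ and cost $T$ yields a $\mu$-filter
with support $U$ and cost $O(T+|U|^2)$.
\end{lemma}
\begin{proof}
Put $\mu'=\mu/20$. Comparing last diagonal entries shows that the scalar part
$\beta$ of $\Z$ is at least $1/(4\mu')$. Hence
$0\preceq\Z/\beta\preceq4\mu'\M_{\mu'}^{-1}\preceq4\I$. Let
$\phi(x)=(1-x)(1-x/4)$ and $\F=\phi(\Z/\beta)^2$. By Lemma~\ref{l:closure}, $\F$
has the stated support and cost, and its scalar part is $\phi(1)^2=0$. On $[0,4]$
we have $|\phi|\le1$ and $1-\phi(x)^4\le4(1-\phi(x))\le5x$. Thus
$0\preceq\F\preceq\I$ and $\I-\F^2\preceq5\Z/\beta\preceq\mu\M_{\mu'}^{-1}$. It
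remains to note that $\|\X\M_{\mu'}^{-1}\X^\top\|\le1$.
\end{proof}

\begin{lemma}[From a filter to the data structure]\label{l:inverse}
Let $\mu=(\alpha-1)\lambda$ and $\nu=\alpha\lambda$. Let $\F$ be a $\mu$-filter
and $\Z$ a $\nu$-resolvent, with supports contained in $U$ and costs at most $T$.
Then $\hat\A=\alpha^{-1}\X\F^2\X^\top$ is psd and satisfies \eqref{eq:approx}. It
can be applied in time $O(T+n+n|U|)$. A matrix $\Q$ as in item~3 of
Theorem~\ref{t:main} can be applied in time $O((T+n+n|U|)\log(2/\epsilon))$.
\end{lemma}
\begin{proof}
Let $\Y=\X\F$. The definition of a filter gives
$\A-\mu\I\preceq\Y\Y^\top\preceq\A$. So $0\preceq\hat\A\preceq\A$, and
\[
\alpha(\hat\A+\lambda\I)=\Y\Y^\top+\alpha\lambda\I\succeq\A+\lambda\I .
\]
This is \eqref{eq:approx}. The operator $\F^2$ has scalar part zero, so
\eqref{eq:kernelize} shows that $\hat\A$ can be applied in the stated time.

Next let $\B=\Y^\top\Y+\nu\I$. If $\N$ is the core of $\F$, then $\B$ is a
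landmark operator with core $\N\A_{U,:}\A_{:,U}\N$ and cost $O(T+n+n|U|)$. Since
$(\I-\F)^2\preceq\I-\F^2$, we have $\|\X-\Y\|^2\le\mu\le\nu$. For every vector
$\z$ it follows that $\|\Y\z\|^2\le2\|\X\z\|^2+2\nu\|\z\|^2$, and likewise with
$\X$ and $\Y$ exchanged. Hence $\frac13\M_\nu\preceq\B\preceq3\M_\nu$, and
$\Z_0=\Z/3$ satisfies $\frac1{36}\B^{-1}\preceq\Z_0\preceq\B^{-1}$. Define
\[
\Z'=\sum_{j=0}^{p-1}(\I-\Z_0\B)^j\Z_0,\qquad p=\lceil36\log(1/\epsilon)\rceil .
\]
Then $\B^{1/2}\Z'\B^{1/2}=\I-(\I-\B^{1/2}\Z_0\B^{1/2})^p$, so
$(1-\epsilon)\B^{-1}\preceq\Z'\preceq\B^{-1}$. By Horner's rule and
Lemma~\ref{l:closure}, $\Z'$ is a landmark operator of cost $O(p(T+n+n|U|))$.

The Woodbury identity gives
$(\hat\A+\lambda\I)^{-1}=\lambda^{-1}(\I-\Y\B^{-1}\Y^\top)$. We set
$\Q=\lambda^{-1}(\I-\Y\Z'\Y^\top)$, so that
\[
0\preceq\Q-(\hat\A+\lambda\I)^{-1}\preceq\tfrac\epsilon\lambda\Y\B^{-1}\Y^\top
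\preceq\tfrac\epsilon\lambda\I .
\]
Finally, $\Y\Z'\Y^\top=\X(\F\Z'\F)\X^\top$, and $\F\Z'\F$ has scalar part zero.
So \eqref{eq:kernelize} lets us apply $\Q$ in the stated time.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:multi}}

Let $\nu=\alpha\lambda\ge\mu$. In both proofs the data structure stores the
columns of $\A$ indexed by the supports of a filter and a resolvent.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take the filter from Lemma~\ref{l:rank}. Take the $\nu$-resolvent from
Theorem~\ref{t:chain} with $t=1$, for which $m=k_\nu\le k$. Both are built in time
$\Ot(nk+k^\omega)$, and both have support size $\Ot(k)$ and cost
$\Ot(k^2)\le\Ot(nk)$. Apply Lemma~\ref{l:inverse}, and note that
$\rank\hat\A\le\rank\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multi}]
Apply Theorem~\ref{t:chain} at the levels $\mu/20$ and $\nu$, with the given $t$.
For every $s$, both $k_{s\mu/20}$ and $k_{s\nu}$ are at most $20k_{s\mu}$. So both
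calls take time $\Ot(nm+m^2+k_{t\mu}^\omega)$, and return operators with support
size $\Ot(m)$ and cost $\Ot(m^2)$. Apply Lemmas~\ref{l:poly} and~\ref{l:inverse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:block}]
Use Theorem~\ref{t:multi} with $\theta=1/2$ and $t=\alpha^2/(\alpha-1)\le2\alpha$.
Then $k_{t\mu}=m_0/\alpha$. For $1\le s\le t$ we have
$s\,k_{s\mu}\le t\,k_{t\mu}\le2m_0$. Hence $m\le2m_0$ and
$m^2=\max_ss\,k_{s\mu}^2\le2(n+1)m_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:quad}]
Use Theorem~\ref{t:main} with $\alpha=2$, and take the accuracy in item~3 to be
$\lambda/(2\lambda+\tr\A)$. Then
$(\A+\lambda\I)^{-1}\preceq\Q\preceq3(\A+\lambda\I)^{-1}$. Each step of the
iteration $\x\leftarrow\x+\frac13\Q(\mathbf b-(\A+\lambda\I)\x)$, started at zero,
contracts the error in the $(\A+\lambda\I)$-norm by a factor $2/3$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

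In this section an algorithm succeeds if its output determines, with no further
access to $\A$, a symmetric matrix $\hat\A$ satisfying \eqref{eq:approx}.

\begin{theorem}[Rank and query complexity]\label{t:lower}
Let $\lambda>0$, $\alpha>1$ and $\mu=(\alpha-1)\lambda$.
\begin{enumerate}
\item[(a)] Every symmetric $\hat\A$ satisfying \eqref{eq:approx} has rank at least
$r_\mu$.
\item[(b)] Let $k$ be an integer with $3\le k\le n/4$. Suppose an algorithm
succeeds with probability at least $2/3$ on every psd input of rank $k$. Such
inputs have $d_\mu\le k$. Then on some such input it reads at least
$n\lfloor k/3\rfloor/12$ entries in expectation.
\item[(c)] If $\hat\A$ must be psd, then (b) holds even when the inputs are also
required to satisfy $\tr\A\le8k\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{eq:approx}, $\hat\A\succeq(\A-\mu\I)/\alpha$, and the right-hand
side has $r_\mu$ positive eigenvalues.

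For (b) and (c), we give each index a label $h(i)\in[k]$. For each label, a fixed
set of $\lfloor n/2k\rfloor\ge n/4k$ \emph{anchors} receives that label. The other
indices, at least $n/2$ of them, are \emph{free} and receive independent uniform
labels. Let $\A_{ij}=\Lambda$ if $h(i)=h(j)$, and $\A_{ij}=0$ otherwise. This
matrix is psd of rank $k$. We claim that, for a suitable $\Lambda$, no output is
valid for two different labelings.

In case (b), let $\Lambda=2\mu$. If $\hat\A$ is valid for both $\A$ and $\A'$,
then \eqref{eq:approx} gives $\A\preceq\alpha\A'+\mu\I$. Suppose that
$h(i)\ne h'(i)$, and let $a$ be an anchor with label $h'(i)$. The vector
$\z=\e_i-\e_a$ satisfies $\A'\z=0$ and $\z^\top\A\z=4\mu>\mu\|\z\|^2$, a
contradiction.

In case (c), let $\Lambda=8k\mu/n$. Then $\tr\A=8k\mu$, and every nonzero
eigenvalue is at least $2\mu$. From $0\preceq\hat\A\preceq\A$ and (a), the
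matrices $\hat\A$ and $\A$ have the same range. The range determines $h$.

Now fix a free index $i$, and condition on the algorithm's coins and on all other
labels. Let $Q_i$ count the off-diagonal queries in row or column $i$, and let
$u=\lfloor k/3\rfloor-1$. Consider the run in which all these queries are answered
by zero. Its first $u$ such queries test at most $u$ values of $h(i)$. If $h(i)$
is none of them and $Q_i\le u$, then the true run coincides with this run. Its
output is then fixed, and is valid for at most one value of $h(i)$. Hence
\[
\Pr[\text{success and }Q_i\le u]\le(u+1)/k\le1/3 .
\]
It follows that $\Pr[Q_i>u]\ge1/3$ and $\E Q_i\ge\lfloor k/3\rfloor/3$. Sum over
the free indices, noting that each query is counted at most twice.
\end{proof}

The inputs in (c) have $d_{s\mu}\le8k/s$. The bound $\Omega(nk)$ therefore
persists on inputs for which Theorem~\ref{t:multi} runs in time $\Ot(nk)$.

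\paragraph{The term $k^\omega$}
Here the evidence is conditional, as it is in \citet{dmy2025}. Let $\W$ be a
$k\times k$ matrix with $\I\preceq\W\preceq k^{O(1)}\I$. Pad it with zeros to an
$n\times n$ matrix $\A$, and take $\lambda=1$ and $\alpha=2$, so that $d_\mu\le k$.
As in the proof of Corollary~\ref{c:quad}, a data structure with properties 1 and
3 gives $\Q$ within a factor $3$ of $(\A+\I)^{-1}$. The leading $k\times k$ block
of $\Q$ is then within a constant factor of $\W^{-1}$. A system in $\W$ can thus
be solved to accuracy $k^{-O(1)}$ with $\Ot(nk)$ additional work. Consequently, in
the range where $k^\omega$ exceeds $nk$ by a polynomial factor, a polynomial
improvement of Theorem~\ref{t:main} would solve such systems in time
$k^{\omega-\Omega(1)}$.

\section{Least Squares Regression over Hilbert Spaces}\label{s:krr}

We use the model of \citet[Section~5]{garg2025}. The pairs $(\x_i,y_i)$, $i\le n$,
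are drawn independently from a distribution $\rho$ on $\mathcal H\times\R$, where
$\mathcal H$ is a separable Hilbert space. Inner products in $\mathcal H$ take
unit time. We identify $f\in\mathcal H$ with the function $\langle f,\cdot\rangle$,
and write $\|\cdot\|_\rho$ for the $L^2$ norm under the marginal of $\x$. Let
$f_\rho$ be the regression function, and $f_{\mathcal H}$ its projection onto the
closure of $\mathcal H$ in $L^2$. Let $\mathcal C=\E[\x\otimes\x]$, and let
$\mathcal L$ be the integral operator
$\mathcal Lg=\E[\langle\cdot,\x\rangle g(\x)]$ on $L^2$. For constants
$c_1,\dots,c_6$, $\zeta\in(0,1/2)$ and $\gamma\in(0,1]$, we assume:
\begin{enumerate}
\item[(A1)] the marginal has compact support, and $\|\x\|^2\le c_1$ almost surely;
\item[(A2)] $\E[|y|^p\mid\x]<\frac12p!\,c_2^{p-2}c_3$ almost surely, for all
integers $p\ge2$;
\item[(A3)] $\E[(f_{\mathcal H}(\x)-f_\rho(\x))^2\,\x\otimes\x]\preceq c_4\,\mathcal C$,
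and $f_{\mathcal H}=\mathcal L^\zeta g$ with $\|g\|_\rho\le c_5$;
\item[(A4)] $\tr\big(\mathcal C(\mathcal C+\lambda)^{-1}\big)\le c_6\lambda^{-\gamma}$
for all $\lambda>0$.
\end{enumerate}
In this section $\delta$ is fixed and $n$ is sufficiently large. Implied constants
may depend on $\delta$ and on the model. Define
$\mathcal Zf=(\langle f,\x_i\rangle)_{i\le n}$, so that the kernel matrix is
$\K=\mathcal Z\mathcal Z^*$. The statistical part of the argument is the following
known result.

\begin{lemma}[{\citealp[Theorem~5]{garg2025}}]\label{l:risk}
Assume (A1)--(A4), and let $19c_1\log(n/\delta)/n\le\lambda\le\|\mathcal C\|$. Let
$\mathcal P$ be an operator on $\mathcal H$ with $0\preceq\mathcal P\preceq\mathcal I$
and range in the span of the $\x_i$. Suppose that
$\hat\K=\mathcal Z\mathcal P\mathcal Z^*$ is an $n\lambda$-regularized
$\alpha$-approximation of $\K$. Then, with probability $1-O(\delta)$, the
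estimator $\hat f=\mathcal P\mathcal Z^*(\hat\K+n\lambda\I)^{-1}\y$ satisfies
\[
\|\hat f-f_{\mathcal H}\|_\rho\le
\Ot\Big(\alpha\lambda^\zeta+\frac1{n\lambda^{1-\zeta}}+\frac1{\sqrt{n\lambda^\gamma}}\Big).
\]
\end{lemma}

\begin{theorem}[KRR at the full rate]\label{t:krr}
Assume (A1)--(A4), and let $\chi=\max\{1,2\zeta+\gamma\}$. With probability
$1-O(\delta)$, in time $\Ot(n^{1+\gamma/\chi})$ we can compute
$\tilde f=\sum_{i\in U}a_i\x_i$ with
\[
|U|=\Ot(n^{\gamma/\chi})\qquad\text{and}\qquad
\|\tilde f-f_{\mathcal H}\|_\rho=\Ot(n^{-\zeta/\chi}).
\]
Only classical matrix multiplication is used.
\end{theorem}
\begin{proof}
Let $\lambda=\max\{n^{-1/\chi},19c_1\log(n/\delta)/n\}$. We approximate $\K$ with
regularizer $n\lambda$ and $\alpha=2$, so that $\mu=n\lambda$.

\emph{Time.} The map
$\mathcal T\mapsto\tr(\mathcal T(\mathcal T+\lambda')^{-1})$ is concave on positive
trace class operators. Apply Jensen's inequality to the empirical covariance
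$\mathcal Z^*\mathcal Z/n$. With (A4), this gives
$\E\,d_{s\mu}\le c_6(s\lambda)^{-\gamma}$. Now use Markov's inequality at the
$O(\log n)$ powers of two in $[1,1/\lambda]$, together with monotonicity. With
probability $1-\delta$,
\[
k_{s\mu}=\Ot\big((s\lambda)^{-\gamma}\big)\qquad\text{for all }1\le s\le1/\lambda .
\]
If $\gamma\le1/2$, use Theorem~\ref{t:main} with $\omega=3$. Here
$\lambda^{-2\gamma}\le n$, so $k^3=\Ot(n\lambda^{-\gamma})$. If $\gamma>1/2$, use
Theorem~\ref{t:multi} with $\theta=1/2$ and $t=1/\lambda$. Here
$m=\Ot(\lambda^{-\gamma})\le\Ot(n)$ and $k_{t\mu}=\Ot(1)$. In both cases the
support has size $\Ot(\lambda^{-\gamma})$, and the construction takes time
$\Ot(n\lambda^{-\gamma})$. So does one product with $\Q$ for $\epsilon=n^{-2}$.

\emph{Risk.} The rows of the factor $\X$ of $\K$ have the same Gram matrix as the
data points, so their spans are isometric. Under this isometry $\F^2/2$ becomes an
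operator $\mathcal P$ as in Lemma~\ref{l:risk}, and
$\mathcal Z\mathcal P\mathcal Z^*$ is our approximation $\hat\K$. For our
$\lambda$, the lemma gives $\|\hat f-f_{\mathcal H}\|_\rho=\Ot(n^{-\zeta/\chi})$.

We output $\tilde f=\mathcal P\mathcal Z^*\Q\y$. Its coefficient vector is
$\frac12\N\K_{U,:}\Q\y$, where $\N$ is the core of $\F^2$. By (A2) and Markov's
inequality, $\|\y\|=O(\sqrt n)$ with probability $1-\delta$. By (A1),
$\|\mathcal Z\|\le\sqrt{c_1n}$. Therefore
\[
\|\tilde f-\hat f\|_\rho\le\sqrt{c_1}\,\|\tilde f-\hat f\|_{\mathcal H}
\le c_1\sqrt n\cdot\frac{\epsilon}{n\lambda}\,\|\y\|=O(1/n).\qedhere
\]
\end{proof}

\section{Conclusions}

Probing random diagonal blocks removes the tall matrix product from ridge leverage
score sampling. This gives regularized approximations of essentially minimal rank
in time $\Ot(nk+k^\omega)$, and KRR at the full rate in time nearly linear in the
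size of the Nystr\"om factor. Two questions remain. Our conditional argument for
the term $k^\omega$ uses the inverse, so it leaves open whether landmarks alone can
be selected in time $\Ot(nk)$ for every spectrum. Also, the analysis assumes exact
arithmetic, and we have not studied floating-point stability.

\appendix

\section{Auxiliary lemmas}\label{a:aux}

\begin{proof}[Proof of Lemma~\ref{l:sample}]
The matrices $(\hat w_i-w_i)\M(w)^{-1/2}\x_i\x_i^\top\M(w)^{-1/2}$ are independent
and centered. They vanish when $p_i=1$, and otherwise have norm at most
$4\varepsilon^2/L$. The sum of their second moments is at most
$(4\varepsilon^2/L)\I$. By the matrix Bernstein inequality \citep{tropp2012},
their sum has norm above $\varepsilon$ with probability at most $2(n+1)e^{-L/10}$.
The bound on the support follows from the scalar Bernstein inequality.
\end{proof}

\begin{lemma}[Chebyshev preconditioning]\label{l:cheb}
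Let $\Z,\B$ be positive definite landmark operators with support $U$ and costs
$T,T'$. Suppose that $\kappa^{-1}\B^{-1}\preceq\Z\preceq\B^{-1}$ with
$\kappa\ge2$. Then there is a symmetric landmark operator $\Z'$ with support $U$
and cost $O(\sqrt\kappa\,(T+T'+|U|^2))$ such that
$\frac34\B^{-1}\preceq\Z'\preceq\B^{-1}$.
\end{lemma}
\begin{proof}
Let $P$ be the Chebyshev polynomial of degree $\lceil2\sqrt\kappa\rceil$, and put
\[
\psi(x)=P\Big(\frac{\kappa+1-2\kappa x}{\kappa-1}\Big)\Big/
P\Big(\frac{\kappa+1}{\kappa-1}\Big).
\]
The denominator is at least
$\frac12\big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\big)^{2\sqrt\kappa}\ge e^4/2>7$.
Thus $\psi(0)=1$, and $|\psi|\le1/7$ on $[1/\kappa,1]$. The polynomial
$\pi(x)=\frac78(1-\psi(x))/x$ satisfies $\frac34\le x\pi(x)\le1$ on that interval.
Set $\Z'=\pi(\Z\B)\Z$. Then $\B^{1/2}\Z'\B^{1/2}$ is the polynomial $x\pi(x)$
evaluated at $\B^{1/2}\Z\B^{1/2}$, which proves the inequalities. Horner's rule
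and Lemma~\ref{l:closure} give the cost.
\end{proof}

\begin{lemma}[{Subspace iteration; \citealp[Theorems~9.1 and~9.2]{halko2011}}]\label{l:power}
Let $\Om$ have $r$ columns. Let $\Om_1$ and $\Om_2$ be its coordinates along the
top $r$ and the remaining right singular vectors of a matrix $\B$, and suppose
that $\Om_1$ is invertible. If $\F$ is the orthogonal projection onto the range of
$\B(\B^\top\B)^p\Om$, then
\[
\|(\I-\F)\B\|^2\le\big(1+\|\Om_2\|^2\|\Om_1^{-1}\|^2\big)^{1/(2p+1)}\,
\sigma_{r+1}(\B)^2 .
\]
\end{lemma}

Suppose that $\Om$ is standard Gaussian with at most $n$ rows. Then
$\Pr[\|\Om_1^{-1}\|\ge x]=O(\sqrt r/x)$ \citep{sankar2006}, and
$\E\|\Om_2\|^2\le n^2$. So w.h.p.\ the quantity in parentheses is
$(2n/\delta)^{O(1)}$.

\section{Proof of Theorem \ref{t:chain}}\label{a:chain}

If $t>n^6$, then $m^2\ge t^{2\theta}\ge n^3$, and the case $t=1$ already gives the
claim. So assume that $t\le n^6$. Let $c$ be a constant with $c^\theta\ge2$, to be
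fixed below. Put $J=\lceil\log_ct\rceil$ and $\mu_j=c^j\mu$. Since
$t\le c^J<ct$, the definition of $m$ gives
\begin{equation}\label{eq:envelope}
k_{\mu_j}\le c^\theta m\,c^{-j\theta}\qquad(0\le j\le J).
\end{equation}
For $j=J,\dots,0$ we construct a $\mu_j$-resolvent $\Z_j$ with support $U_j$ and
cost $T_j$. We also compute overestimates $\tau_i^{(j)}\ge\ell_i(\mu_j)$ and a
number $b_j\ge\max\{1,\sum_i\tau_i^{(j)}\}$. At level $j$, the symbol $\M(\cdot)$
uses the regularizer $\mu_j$.

\paragraph{Coarsest level}
Compute $\tau^{(J)}$ by Theorem~\ref{t:scores}, and let
$b_J=1+\sum_i\tau_i^{(J)}=O(k_{\mu_J})$. Sample $\hat w$ from $\one_{[n]}$ by
Lemma~\ref{l:sample}, so that $\M_{\mu_J}\preceq2\M(\hat w)\preceq3\M_{\mu_J}$.
Let $\Z_J=(2\M(\hat w))^{-1}$, with its core computed from \eqref{eq:woodbury}.
This is a $\mu_J$-resolvent with $|U_J|\le3Lb_J$ and $T_J=O(L^2b_J^2)$. The time
spent is $\Ot(nk_{t\mu}+k_{t\mu}^\omega)$. If $J=0$, we are done.

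\paragraph{From level $j+1$ to level $j$}
We have $\M_{\mu_j}\preceq\M_{\mu_{j+1}}\preceq c\M_{\mu_j}$, and hence
$\ell_i(\mu_j)\le c\tau_i^{(j+1)}$. Sample $\hat w$ from $\one_{[n]}$ with
$p_i=\min\{1,cL\tau_i^{(j+1)}\}$. Its support $S_j$ has size at most
$3cLb_{j+1}$. The operator $\B=2\M(\hat w)$ satisfies
$\M_{\mu_j}\preceq\B\preceq3\M_{\mu_j}$. Therefore
\[
\tfrac1{12c}\B^{-1}\preceq\tfrac1{12c}\M_{\mu_j}^{-1}\preceq\tfrac13\Z_{j+1}
\preceq\tfrac13\M_{\mu_j}^{-1}\preceq\B^{-1}.
\]
Lemma~\ref{l:cheb} with $\kappa=12c$ gives $\Z_j$ with
$\frac34\B^{-1}\preceq\Z_j\preceq\B^{-1}$. So $\Z_j$ is a $\mu_j$-resolvent. Its
support is $U_j=U_{j+1}\cup S_j$, and for an absolute constant $C_1$,
\begin{equation}\label{eq:rec}
T_j\le C_1\sqrt c\,\big(T_{j+1}+|U_j|^2\big).
\end{equation}

To refresh the scores, let $\Rm=\X\Z_j\X^\top$. Then $\|\Rm\|\le1$ and
$\frac14\ell_i(\mu_j)\le\Rm_{ii}\le\ell_i(\mu_j)$. Run $\mathrm{Probe}(\Rm,1,q)$
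with $q=\lceil64n/b_{j+1}\rceil$, and set $\tau_i^{(j)}=4\tilde R_i$. By
Lemma~\ref{l:probe} with $E=\emptyset$, these are overestimates, and
\begin{equation}\label{eq:sum}
\sum_i\tau_i^{(j)}\le12d_{\mu_j}+64n/q\le12d_{\mu_j}+b_{j+1}.
\end{equation}
Finally, define $b_j=\max\{c^\theta b_{j+1},\sum_i\tau_i^{(j)}\}$.

\paragraph{Sizes}
We claim that $b_j\le C_2m\,c^{-j\theta}$ for a constant $C_2\ge24c^\theta$. For
$j=J$ this follows from \eqref{eq:envelope} if $C_2$ is large enough. Suppose that
it holds for $j+1$. Then $c^\theta b_{j+1}\le C_2m\,c^{-j\theta}$. By
\eqref{eq:envelope}, \eqref{eq:sum} and $c^\theta\ge2$, we also have
\[
\sum_i\tau_i^{(j)}\le\big(12c^\theta+C_2/2\big)m\,c^{-j\theta}\le C_2m\,c^{-j\theta}.
\]
This proves the claim. By construction, $b_{i+1}\le c^{-(i-j)\theta}b_{j+1}$
whenever $j\le i<J$. Hence, for $j<J$,
\[
|U_j|\le3Lb_J+3cL\sum_{i=j}^{J-1}b_{i+1}\le9cLb_{j+1}.
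\]

\paragraph{Costs}
Since $\theta>1/4$, we can fix $c$ so large that $C_1c^{1/2-2\theta}\le1/2$.
Unrolling \eqref{eq:rec} gives, for $j<J$,
\begin{align*}
T_j&\le(C_1\sqrt c)^{J-j}T_J+\sum_{i=j}^{J-1}(C_1\sqrt c)^{i-j+1}|U_i|^2\\
&\le O(L^2b_{j+1}^2)\sum_{i\ge0}\big(C_1c^{1/2-2\theta}\big)^i=O(L^2b_{j+1}^2).
\end{align*}
In particular, $|U_0|=\Ot(m)$ and $T_0=\Ot(m^2)$. By Lemma~\ref{l:probe}, probing
at level $j$ takes time
\[
\Ot\big(n+n|U_j|+n^2/q+qT_j\big)=\Ot\big(nb_{j+1}+b_{j+1}^2\big)=\Ot(nm+m^2).
\]
There are $O(\log 2n)$ levels, which completes the proof.\qed

\section{Proof of Lemma \ref{l:rank}}\label{a:rank}

Let $\varepsilon=\eta/10$. Use Theorem~\ref{t:scores} and Lemma~\ref{l:sample},
with accuracy $\varepsilon$, to sample weights $\hat w$ with support $S$ of size
$\Ot(k)$. Put $\D=\diag(\hat w_S)^{1/2}$ and $\tilde\X=\D\X_S$, and form
$\W=\tilde\X\tilde\X^\top=\D\A_{S,S}\D$. We have
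\begin{equation}\label{eq:eps}
(1-\varepsilon)\M_\mu\preceq\tilde\X^\top\tilde\X+\mu\I\preceq(1+\varepsilon)\M_\mu .
\end{equation}
Let $p=\Theta(L/\varepsilon)$ be a sufficiently large power of two, and compute
$\W^p$ by repeated squaring.

\paragraph{Choosing the rank}
Let $\vartheta=(1-5\varepsilon)\mu$, and let $r$ be the integer nearest to
$\tr\big(\W^p(\W^p+\vartheta^p\I)^{-1}\big)$. Each eigenvalue of $\W$ contributes a
number in $[0,1]$ to this trace. An eigenvalue above
$(1-4\varepsilon)\mu\ge(1+\varepsilon)\vartheta$ contributes at least
$1-\frac1{4n}$. An eigenvalue of at most
$(1-6\varepsilon)\mu\le(1-\varepsilon)\vartheta$ contributes at most
$\frac1{4n}$. Hence, with eigenvalues of index beyond $|S|$ read as zero,
\[
\lambda_{r+1}(\W)\le(1-4\varepsilon)\mu,\qquad\text{and}\qquad
\lambda_r(\W)>(1-6\varepsilon)\mu\quad\text{if }r\ge1 .
\]
If $r\ge1$, then \eqref{eq:eps} and the min-max principle give
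\[
\lambda_r(\A)+\mu\ge\frac{\lambda_r(\W)+\mu}{1+\varepsilon}>(2-8\varepsilon)\mu .
\]
So $r\le r_{(1-\eta)\mu}$ in all cases.

\paragraph{The filter}
If $r=0$, let $\F=\mathbf 0$. Otherwise draw a standard Gaussian matrix
$\Om\in\R^{|S|\times r}$, put $\Y=\W^p\Om$, and let
\[
\F=\tilde\X^\top\Y(\Y^\top\W\Y)^{-1}\Y^\top\tilde\X .
\]
The inverse exists almost surely, because $\lambda_r(\W)>0$. The matrix $\F$ is the
orthogonal projection onto the range of $\tilde\X^\top\Y$, and it has rank $r$. It
is a landmark operator with scalar part zero. Its core
$\D\Y(\Y^\top\W\Y)^{-1}\Y^\top\D$ can be formed in time $\Ot(k^\omega)$.

By Lemma~\ref{l:power} with $\B=\tilde\X^\top$, w.h.p.
\[
\|\tilde\X(\I-\F)\|^2\le(1+\varepsilon)\lambda_{r+1}(\W)\le(1-3\varepsilon)\mu .
\]
This also holds when $r=0$. For a unit vector $\z\in\ker\F$, \eqref{eq:eps} now
gives
\[
\|\X\z\|^2+\mu\le\frac{\|\tilde\X\z\|^2+\mu}{1-\varepsilon}
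\le\frac{2-3\varepsilon}{1-\varepsilon}\,\mu\le2\mu .
\]
Since $\F$ is a projection, $\|\X(\I-\F^2)\X^\top\|=\|\X(\I-\F)\|^2\le\mu$. Thus
$\F$ is a $\mu$-filter with the required rank, support and cost.\qed

\end{document}
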